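\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ii}{\mathfrak i}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
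\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\hB}{\hat B}
\newcommand{\rH}{\mathrm H}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title[Special geometries and algebraic curves]{Special Riemannian geometries and a converse of Hitchin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper identifies a class of special geometries modeled on symmetric spaces $G/H$ with moduli spaces of bundles on algebraic curves. We call an $H$ structure on a bracket generating distribution \emph{involutive} if the symmetric tensors defined by the invariants of $H$ Poisson commute. In the distinguished dimensions 5, 8, 14 and 26 this is Nurowski's near integrability.

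If $G/H$ has rank at least three, every analytic involutive structure is locally the moduli space of a sheaf of Lie algebras on a projective curve, and its germ determines the curve and the sheaf. This is a converse, in every genus, of Hitchin's construction of integrable systems.

In the Riemannian case we obtain all the structures which have a connection with skew torsion in $V\wedge\fh$, where $V=\fg/\fh$. Nothing is assumed about symmetries, analyticity or the derivative of the torsion. This applies to ten of the fourteen geometries proposed by Nurowski, including the ${\bf F}_4$ geometry. For the other four we give a necessary and sufficient curvature condition for a structure to come from a curve. In all fourteen cases curves of genus two give examples without infinitesimal symmetries.

\vskip5pt\centerline{\small\textbf{MSC classification}: 53C10, 53B15, 14H70, 17B67}
\end{abstract}
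\maketitle
\tableofcontents

\section{Introduction}
In Ref. \cite{N}, which continues \cite{BN}, Nurowski considered Riemannian manifolds $(M,g)$ with a symmetric 3-tensor $\Upsilon$ equal at each point to Cartan's isoparametric cubic. This tensor reduces the structure group to the isotropy group of one of the symmetric spaces
$$\SU(3)/\SO(3),\qquad \SU(3),\qquad \SU(6)/\Sp(3),\qquad {\bf E}_6/{\bf F}_4,$$
of dimensions 5, 8, 14 and 26. He singled out the \emph{nearly integrable} structures,
\begin{equation}\label{ni}
(\nabla^{LC}_v\Upsilon)(v,v,v)=0,
\end{equation}
related them to connections with totally skew symmetric torsion, and divided them into classes by the type of this torsion. He also proposed ten further geometries, modeled on symmetric spaces suggested by the magic square. Gutt \cite{Gu} found the defining tensors for eight of them. The subsequent papers \cite{CF,ABF,AFH} give topological conditions and homogeneous examples. They leave open what the \emph{general} structure of a given class looks like.

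Condition (\ref{ni}) has a mechanical meaning. It says that $g$ and $\Upsilon$, viewed as functions on $T^*M$, Poisson commute. In an adapted frame a covector is a hermitian $3\times3$ matrix, and $g$ and $\Upsilon$ are the coefficients of its characteristic polynomial. So we have a matrix which is \emph{linear in the momenta} and whose \emph{eigenvalues are in involution}.

Such matrices are familiar from algebraic geometry. If $M$ is the moduli space of principal bundles $E$ on a curve $X$, a covector is a Higgs field, i.e. a section of $\ad E\otimes\omega_X$. Its value at a point $p\in X$ is linear in the momenta, and Hitchin \cite{Hi} proved that its eigenvalues are in involution. This suggests the following question:
\begin{center}
\emph{Is every matrix which is linear in the momenta and has eigenvalues\\ in involution the value of a Higgs field on some algebraic curve?}
\end{center}
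We show that in rank at least three the answer is yes (Theorem \ref{main}). The entries of the matrix must be independent, bracket generating vector fields, and one must allow singular curves and sheaves of Lie algebras with some degenerate fibers. No curve, spectral parameter or complete integrability is assumed. In this the result differs from Hurtubise's theorem \cite{Hu}, which starts from a fibration by Jacobians, and from Torelli theorems such as \cite{HR}, which start from a space known to be a moduli space. The consequences for Nurowski's geometries, and the cases which remain open, are given in Section \ref{dims}.

\section{Involutive structures}
Let $G/H$ be an irreducible symmetric space of compact type, of dimension $n$ and rank $r\geq2$. Let $\fg=\fh\oplus V$ be its Cartan decomposition, $\sigma$ the involution, and $\langle\,,\rangle$ minus the Killing form. Either $\fg$ is simple, or $\fg\simeq\fh\oplus\fh$ and $V\simeq\fh$, which we call the \emph{group case}. We regard $H$ as a connected subgroup of $\SO(V)$. A Cartan subspace $\fa\subset V$ is called a \emph{flat}. All flats are conjugate, and $[\fh,\fa]\perp\fa$. A regular vector $v$ lies in just one flat, which is spanned by the gradients at $v$ of the $H$-invariant polynomials.

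We work over $\F=\R$ or $\C$. Over $\C$ all these objects are complexified. Manifolds and maps are $\F$-analytic until Section \ref{dims}, and $C(M)$ denotes the analytic functions.

\begin{definition}
An \emph{$H$ distribution} on $M$ is a bracket generating subbundle $D\subset TM$ of rank $n$ with a reduction of its structure group to $H$. If $D=TM$ it is an \emph{$H$ structure}.
\end{definition}

A local adapted frame is a linear map $v\mapsto B_v$ from $V$ to vector fields. It defines $\Phi:T^*M\to V$ by $\langle\Phi(\xi),v\rangle=\xi(B_v)$. For an $H$-invariant polynomial $f$ the function $f\circ\Phi$ does not depend on the frame.

\begin{definition}
An $H$ distribution is \emph{involutive} if all the functions $f\circ\Phi$ Poisson commute.
\end{definition}

The word refers to these functions, not to the Frobenius condition on $D$. In dimensions 5, 8, 14 and 26 the invariants are generated by $g$ and $\Upsilon$, so an $H$ structure is involutive iff it is nearly integrable. In general, with a suitable sign convention,
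\begin{equation}\label{pb}
\{f\circ\Phi,f'\circ\Phi\}(\xi)=\xi([B_a,B_b]),
\end{equation}
where $a$ and $b$ are the gradients of $f$ and $f'$ at $\Phi(\xi)$.

Let $\fr$ be the kernel of the bracket $\Lambda^2V\to\fh$. It is the orthogonal complement of $\fh$ in $\Lambda^2V=\mathfrak{so}(V)$. We say that a formula which is skew and bilinear in $a,b$ holds \emph{on $\fr$} if its linear extension to $\Lambda^2V$ does. Consider the condition that there are $\fh$-valued functions $\Gamma_v$, linear in $v$, such that
\begin{equation}\label{T}\tag{T}
[B_a,B_b]=B_{c(a,b)},\qquad c(a,b)=\Gamma_ab-\Gamma_ba\qquad\text{on }\fr.
\end{equation}
It says that some $H$-connection along $D$ has torsion vanishing on $\fr$. By (\ref{pb}) and $[\fh,\fa]\perp\fa$, it implies involutivity. Here $\Gamma$ is an $r$-matrix in the sense of Babelon and Viallet \cite{BV}, with the extra property of being independent of the momenta.

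\begin{proposition}\label{skew}
An $H$ structure satisfies \eqref{T} iff it has an $H$-connection whose torsion is a 3-form with values in $V\wedge\fh\subset\Lambda^3V$.
\end{proposition}
\begin{proof}
For $A\in\Hom(V,\fh)$ put $A(a,b,c)=\langle A_ab,c\rangle$. The cyclic sums $\mathfrak SA$ fill $V\wedge\fh$. Adding $A$ to a connection adds
$$A(a,b,c)-A(b,a,c)=\mathfrak SA(a,b,c)-A(c,a,b)$$
to its torsion $T(a,b,c)$. A torsion vanishing on $\fr$ has the form $A(c,a,b)$, and adding $A$ turns it into $\mathfrak SA$. Subtracting $A$ gives the converse.
\end{proof}

\section{Loop algebras of symmetric spaces}
Let $\cL$ be the Lie algebra of formal Laurent series $\sum_{j\geq j_0}x_jz^j$, with $x_j\in\fh$ for even $j$ and $x_j\in V$ for odd $j$. If $\fg$ is simple we put $w=z^2$. In the group case $\cL=\fh((z))$ and we put $w=z$. Then $\cL$ is an absolutely simple Lie algebra over $K=\F((w))$, of dimension $N=\dim\fg$ or $N=n$, respectively. Its algebra of continuous derivations is
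$$\cD=\cL\oplus K\,z\partial_z .$$
Subscripts denote the degree in $z$. Since $\fh$ acts on $V$ faithfully and without trace, and no nonzero vector of $V$ commutes with $V$,
\begin{equation}\label{faith}
\text{the bracket }\cD_l\to\Hom(\cL_k,\cL_{k+l})\text{ is injective for odd }k.
\end{equation}
The subalgebra $\fn=\cL_{<0}$ is generated by $z^{-1}V$. We say that $\cL_{-k}$ has \emph{order} $k$.

\subsection{Relations and syzygies}
Over $\C$ the Laurent polynomials in $\cL$ form the derived algebra of an affine Kac--Moody algebra modulo its center \cite[Ch. 8]{Kac}. Let $(a_{ij})$ be the Cartan matrix and $s_i$ the simple reflections. The Chevalley generators $e_i$ have orders $d_i\in\{0,1\}$, and the nodes with $d_i=1$ are the \emph{marked} nodes of the Kac diagram of $\sigma$.

The Garland--Lepowsky theorem \cite{GL} describes the homology of $\fn$. The space $\rH_q(\fn)$ has one irreducible $\fh$-summand for each Weyl group element of length $q$ whose inversion set consists of roots of $\fn$. This summand is generated by the wedge product of the corresponding $q$ root vectors. Summands of the same order are inequivalent.

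The Kac diagrams in which a marked node is shorter than a neighbor, or is adjacent to another marked node, belong to spaces of rank one. So does $A_1^{(1)}$. Hence for $r\geq2$ both roots $\alpha_i$, $s_i\alpha_j$ of an admissible inversion set have order 1, and \emph{$\rH_2(\fn)$ has order 2}. A third root $s_is_j\alpha_k$ has order
$$d_k-a_{ik}-a_{jk}.$$
This exceeds 1 only if $j$ is shorter than a neighbor $k\neq i$, or the diagram is a triangle, or $a_{ji}\leq-3$, or two marked nodes have a common neighbor. Let $m$ be \emph{the highest order occurring in $\rH_3(\fn)$}. Going through the diagrams we get the following lemma.

\begin{lemma}\label{m}
We have $m=3$, except for these spaces of rank two:
\begin{itemize}
\item $\SU(3)$, $\Sp(2)$, $\SU(6)/\Sp(3)$ and ${\bf G}_2/\SO(4)$, where $m=4$;
\item $\SU(3)/\SO(3)$, where $m=5$;
\item the Grassmannians of real, complex or quaternionic 2-planes, where $m$ is 4 or 5.
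\end{itemize}
\end{lemma}

The part of $\rH_q(\fn)$ of order $q$ is
$$Z_q=\ker\big(\Lambda^qV\to\fh\otimes\Lambda^{q-2}V\big).$$
Thus $Z_2=\fr$ and $Z_3=(V\wedge\fh)^\perp$.

\begin{lemma}\label{span}
If $q\leq r$, the spaces $\Lambda^q\fa$, with $\fa$ a flat, span $Z_q$.
\end{lemma}
\begin{proof}
We may take $\F=\C$. We first show that, for $e\neq0$ in $V$, each component $Y$ of $He\cap\fa^\perp$ has codimension at least $r$ in the orbit $He$. We may assume that $e$ is a generic point of $Y$. The space $\fs=\{a\in\fa:[a,e]=0\}$ is an intersection of root hyperplanes, so it is the same at nearby points of $Y$. If $\fl$ is the centralizer of $\fs$ in $\fg$, then
$$T_eY\subset[\fh,e]\cap\fl\cap\fa^\perp=[\fh\cap\fl,e]\cap\fa^\perp .$$

The operator $\ad e$ preserves the weight spaces $\fg_\lambda$ of $\fs$, and $\sigma\fg_\lambda=\fg_{-\lambda}$. So each pair $\pm\lambda\neq0$ with $[\fg_\lambda,e]\neq0$ contributes to the codimension of $[\fh\cap\fl,e]$ in $[\fh,e]$. These $\lambda$ span $\fs^*$. Otherwise $e$ would commute with $[a,\fg]$ for some nonzero $a\in\fs$, whereas $[a,\fg]$ generates a $\sigma$-stable ideal, which is all of $\fg$. Thus this codimension is at least $\dim\fs$. A vector $a\in\fa$ is orthogonal to $[\fh\cap\fl,e]$ iff $[a,e]=0$. So the intersection with $\fa^\perp$ removes $r-\dim\fs$ further dimensions, as required.

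If the lemma failed, a nonzero submodule of $Z_q$ would be orthogonal to all the $\Lambda^q\fa$. By the Garland--Lepowsky theorem it would contain $\Lambda^qU$ for some $q$-dimensional $U\subset V$. Then $hU\cap\fa^\perp\neq0$ for every $h\in H$. But the pairs $(h,[e])\in H\times\mathbb PU$ with $he\perp\fa$ form a variety of dimension at most $\dim H-r+q-1<\dim H$.
\end{proof}

Write $\fn=\ff/\ii$, where $\ff$ is the free Lie algebra on $V$. Since $\rH_2(\fn)$ has order 2, the ideal $\ii$ is generated by $\fr$. The minimal free resolution of the trivial $\fn$-module begins
$$U(\fn)\otimes \rH_3(\fn)\to U(\fn)\otimes\fr\to U(\fn)\otimes V\to U(\fn),$$
and the image of the middle arrow is the relation module $\ii/[\ii,\ii]$. Call an element $s=\sum u_\mu\otimes\rho_\mu$ of $U(\ff)\otimes\fr$ a \emph{syzygy} if $\sum\ad(u_\mu)\rho_\mu\in[\ii,\ii]$. For a linear map $e:\fr\to\cD_j$ and any $s$ put $e(s)=\sum\ad(u_\mu)e(\rho_\mu)$, with $v\in V$ acting as $z^{-1}v$. Then $e$ is a \emph{cocycle} iff $e(s)=0$ for all syzygies of order at most $m$. The syzygies of order 3 form the space $Z_3\subset V\otimes\fr$.

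\subsection{A vanishing lemma}
The differentials given by this resolution are
$$(\partial\xi)_v=[z^{-1}v,\xi],\qquad (\partial A)(a,b)=[z^{-1}a,A_b]-[z^{-1}b,A_a].$$
The next lemma is a parabolic version, in low degrees, of a computation of Feigin and Fialowski \cite{FF,Fi}.

\begin{lemma}\label{exact}
For every $j$ the following sequence is exact:
$$0\to\cD_{j+2}\stackrel{\partial}{\to}\Hom(V,\cD_{j+1})\stackrel{\partial}{\to}\{\text{cocycles }\fr\to\cD_j\}\to0 .$$
\end{lemma}
\begin{proof}
Take $\F=\C$. We first check exactness on the $\fh$-invariants. The first map is injective by (\ref{faith}). It is onto the invariants of the middle term, because $\End_\fh V$ is spanned by the identity and the center of $\fh$, and $\Hom_\fh(V,\fh)=0$ for simple $\fg$. (The last fact is clear for inner $\sigma$, and is seen from Cartan's list for outer $\sigma$.)

Next let $E_\alpha$ be an orthonormal basis of $\fh$. The Casimir operator $-\sum E_\alpha^2$ equals $\frac12$ on $V$, and has eigenvalues less than 1 on $\fh$. By the Jacobi identity $\sum E_\alpha a\wedge E_\alpha b$ is a fixed multiple of $[a,b]\in\fh\subset\Lambda^2V$. So the Casimir operator equals 1 on $\fr$, and $\Hom_\fh(\fr,\cD_j)=0$.

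Let $\cN=\bigoplus\cD_j^*$. It is an integrable module of level zero over the affine algebra. The cohomology of our sequences is dual to $\rH_q(\fn,\cN)$, $q=0,1,2$, and we have shown that these spaces have no $\fh$-invariants. So it suffices to prove that the \emph{first nonzero} space $\rH_q(\fn,\cN)$, if there is one, is a trivial $\fh$-module.

Let $\fu\supset\fn$ be generated by all the $e_i$. By the Hochschild--Serre spectral sequence, $\rH_l(\fu,\cN)=0$ for $l<q$, and $\rH_q(\fu,\cN)$ is the space of lowest weight vectors of $\rH_q(\fn,\cN)$. Write $\fu=\C e_i\oplus\fu_i$, where $\fu_i$ is the sum of the other root spaces. Each $\rH_l(\fu_i,\cN)$ is a sum of finite dimensional modules over the $i$th $\mathfrak{sl}_2$, and its $e_i$-coinvariants inject into $\rH_l(\fu,\cN)$. So it vanishes for $l<q$, and $\rH_q(\fu,\cN)$ is the space of $e_i$-coinvariants of $\rH_q(\fu_i,\cN)$. Hence every simple coroot has nonpositive eigenvalues on $\rH_q(\fu,\cN)$. A positive combination of the coroots acts as zero, so all of them do. Thus all the lowest weights of $\rH_q(\fn,\cN)$ vanish.
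\end{proof}

We always invert $\partial$ by a fixed linear map, so that regularity of functions is preserved. A first consequence of the lemma is this.

\begin{proposition}\label{invT}
If $r\geq3$, an $H$ distribution is involutive iff it satisfies \eqref{T}.
\end{proposition}
\begin{proof}
Assume involutivity, and let $a,b$ lie in a flat $\fa$. By (\ref{pb}) and continuity, $[B_a,B_b]$ is annihilated by $\Phi^{-1}(\fa)$. So it equals $B_{c(a,b)}$ with $c(a,b)\perp\fa$. By Lemma \ref{span}, $c$ is defined on all of $\fr$.

Let $V=\fa\oplus\bigoplus_{\alpha>0}V_\alpha$ be the root decomposition. We have $[a,u]=\alpha(a)J_\alpha u$ for $u\in V_\alpha$, with a linear map $J_\alpha:V_\alpha\to\fh$. The vectors $u\in V_\alpha$ for which $\ker\alpha\oplus\F u$ is a flat span $V_\alpha$. Hence the $V_\alpha$-component $c_\alpha$ of $c$ vanishes on $\Lambda^2\ker\alpha$, i.e. $\alpha\wedge c_\alpha=0$ on $\fa$. Therefore the cyclic sum of $[a_1,c(a_2,a_3)]$ vanishes on every $\Lambda^3\fa$, and so on $Z_3$.

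Since $m=3$, the map $z^{-1}c$ is a cocycle. Lemma \ref{exact} with $j=-1$ gives
$$c(a,b)=\Gamma_ab-\Gamma_ba+\beta(a)b-\beta(b)a$$
with $\beta\in V^*$. Finally $c(a,b)\perp\fa$ forces $\beta=0$.
\end{proof}

\section{Lax connection}\label{laxsec}
In this section we show that the spectral parameter is already contained in condition \eqref{T}. We work near a point $o\in M$.

Put $\hL=\cL+\cD_{\geq1}$, and let $\cF^j$ be the space of series in $\hL_{\geq j}$ whose coefficients are functions on $M$. We consider sums $Y+\zeta$ of a \emph{vector part} $Y$, which is a vector field, and a \emph{loop part} $\zeta\in\bigcup\cF^j$, with the bracket
$$[Y+\zeta,Y'+\zeta']=[Y,Y']+Y\zeta'-Y'\zeta+[\zeta,\zeta'].$$
The \emph{polar part} of $Y+\zeta$ is the component of $\zeta$ in $\fn$.

\begin{definition}
A \emph{Lax connection} of an $H$ distribution is a family, linear in $v$,
$$\hB_v=B_v+z^{-1}v+\Gamma_v+\dots\ \in\ B_v+z^{-1}v+\cF^0$$
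such that
\begin{equation}\label{lax}
[\hB_a,\hB_b]=\hB_{c(a,b)}\qquad\text{on }\fr
\end{equation}
for some $V$-valued functions $c(a,b)$.
\end{definition}

Modulo $\cF^0$, equation (\ref{lax}) is exactly \eqref{T}. The \emph{gauge transformations} $e^{\ad\xi}$, $\xi\in\cF^1$, map Lax connections to Lax connections. So do the changes of adapted frame.

Take any family $\hB$ of the above form. It defines a homomorphism $\pi$ on $\ff$ with $\pi(v)=\hB_v$. Choose a graded complement $\mathfrak c$ to $\ii$ in $\ff$. Let $\cA^k$ and $\cC^k$ be the $C(M)$-spans of the images of the elements of order at most $k$ in $\ff$ and in $\mathfrak c$, respectively, and let $\cC=\bigcup\cC^k$. We have
$$[\cA^k,\cA^l]\subset\cA^{k+l},\qquad[\cA^k,\cF^j]\subset\cF^{j-k}.$$
If $x\in\ff$ has order $k$, the term of degree $-k$ in $\pi(x)$ is the image of $x$ in $\fn$. Hence the polar part is an isomorphism $\cC\to C(M)\otimes\fn$. Since $v\mapsto B_v$ is pointwise injective, it follows that
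\begin{equation}\label{CF}
\cC\cap\cF^{-1}=0.
\end{equation}

\begin{proposition}\label{exist}
If \eqref{lax} can be solved modulo $\cF^{m-3}$, a Lax connection exists. For a given frame it is unique up to a gauge transformation.
\end{proposition}
\begin{proof}
Suppose that (\ref{lax}) holds modulo $\cF^j$, where $j\geq m-3\geq0$. Let $e:\fr\to C(M)\otimes\cD_j$ be the leading term of the error. For $s=\sum u_\mu\otimes\rho_\mu$ of order $k$, induction on $k$ gives
$$\pi\Big(\sum\ad(u_\mu)\rho_\mu\Big)\equiv e(s)\mod \cA^{k-1}+\cF^{j-k+3},$$
where $e(s)$ has degree $j-k+2$. So $\pi$ maps the elements of order $k$ of $\ii$ into $\cA^{k-1}+\cF^{j-k+2}$. Taking brackets, it maps those of $[\ii,\ii]$ into $\cA^{k-1}+\cF^{j-k+3}$. Induction also gives
$$\cA^k\subset\cC^k+\cF^{j-k+2}.$$
Thus for a syzygy $s$ of order $k\leq m$ we get $e(s)\in\cC^{k-1}+\cF^{j-k+3}$. The summand in $\cC^{k-1}$ lies in $\cF^{j-k+2}\subset\cF^{-1}$, so it vanishes by (\ref{CF}). Comparing degrees, $e(s)=0$.

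So $e$ is a cocycle, and $e=\partial A$ with $A$ of degree $j+1\geq1$, by Lemma \ref{exact}. The family $\hB_v-A_v$ solves (\ref{lax}) modulo $\cF^{j+1}$. Iterating, we obtain a Lax connection. The neighborhood of $o$ does not shrink in this process.

If two Lax connections first differ in degree $j\geq0$, the leading term of their difference is killed by $\partial$. By Lemma \ref{exact} it is removed by a gauge transformation with $\xi$ of degree $j+1$. Iterating gives the uniqueness.
\end{proof}

For a Lax connection the same induction gives $\cA^k=\cC^k$. So $\cA=\bigcup\cA^k$ is a Lie algebra and a $C(M)$-module, with \emph{exactly one element for each polar part}. Since $D$ is bracket generating, every vector field near $o$ is the vector part of an element of $\cA$.

Consider the elements of $\cA$ whose vector part vanishes at $o$. The values at $o$ of their loop parts form a Lie subalgebra $\fb\subset\hL$, and
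\begin{equation}\label{lat}
\fb\cap\hL_{\geq-1}=0,\qquad \hL/(\fb+\hL_{\geq0})\simeq T_oM.
\end{equation}
By Proposition \ref{exist}, the germ of the $H$ distribution determines $\fb$ up to the group
$$\cG=H\ltimes\exp\cD_{\geq1}.$$
This is the group of those filtered automorphisms of $\cL$ which act on the associated graded algebra as elements of $H$.

\section{Lattices and algebraic curves}
We call a Lie subalgebra $\fb\subset\hL$ a \emph{lattice} if $\fb\cap\hL_{\geq-1}=0$ and $\fb+\hL_{\geq0}$ has finite codimension. The passage from subspaces of Laurent series to curves is the Krichever correspondence, see \cite{Mu}. For subalgebras of $\fg((z))$ it is used in the theory of the classical Yang--Baxter equation, in work going back to Cherednik and Ostapenko, see \cite{Ab,AB}. We follow this method. We have to treat the twisted case as well, and to exclude the derivations contained in $\hL$.

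\begin{definition}
A \emph{curve datum} $(X,p,\cE)$ consists of an integral projective curve $X$ over $\F$, a smooth $\F$-point $p$, and a torsion free coherent sheaf $\cE$ of $\cO_X$-Lie algebras, with an identification of the completions
$$(\hat\cO_p,\hat\cE_p)\simeq(\F[[w]],\cL_{\geq0}).$$
We require that $\fb=\Gamma(X\setminus p,\cE)\subset\cL$ satisfies:
\begin{itemize}
\item[i)] $\fb\cap\cL_{\geq-1}=0$;
\item[ii)] every rational function $f$ with $f\fb\subset\fb$ is regular on $X\setminus p$.
\end{itemize}
An \emph{isomorphism} of data is an isomorphism of the triples which induces an element of $\cG$ on $\cL$.
\end{definition}

Condition ii) is only a normalization, and is automatic for smooth $X$. The basic example, in the group case, is $\cE=\ad E$ for a principal bundle $E$ on a smooth curve. There i) says that $\rH^0(X,\ad E(p))=0$, i.e. that Higgs fields take all values at $p$. Since $\cL/(\fb+\cL_{\geq0})=\rH^1(X,\cE)$, every datum gives a lattice.

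\begin{proposition}\label{curve}
Every lattice, together with its normalizer in $\hL$, lies in $\cL$. Every lattice comes from a curve datum, and the $\cG$-orbits of lattices correspond bijectively to the isomorphism classes of data.
\end{proposition}
\begin{proof}
The leading terms of a lattice $\fb$ include $\cL_{-k}$ for all large $k$. We use this as follows. Let $P$ be a multilinear expression, and let $x_1,\dots,x_q\in\cL$ be homogeneous with $P(x_1,\dots,x_q)\neq0$. Multiply the $x_i$ by high powers of $w^{-1}$ and lift them to $\fb$. This gives values of $P$ on $\fb$ with leading term $w^{-l}P(x_1,\dots,x_q)$, for every large $l$.

First take
$$P=\sum_{\tau\in S_4}\operatorname{sgn}\tau\ \ad x_{\tau(1)}\ad x_{\tau(2)}\ad x_{\tau(3)}\ad x_{\tau(4)}\,x_5 .$$
It vanishes on vector fields in one variable, since it contains four derivatives while alternation in four functions requires six. So its values on $\fb$ lie in the ideal $\fb'=\fb\cap\cL$. It does not vanish on a split simple Lie algebra of rank at least two. Indeed, for Cartan elements $h_1,h_2,h$ and adjacent simple roots $\alpha,\beta$,
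$$P(h_1,h_2,e_\alpha,e_\beta,h)=\pm(\alpha\wedge\beta)(h_1,h_2)\,(\alpha-\beta)(h)\,[e_\alpha,e_\beta].$$
So its values on $\cL$ span a nonzero ideal over $K$, which is $\cL$. Hence $\fb'$ is a lattice too.

Next let $\cO=\{f\in K:f\fb'\subset\fb'\}$. The operators $\ad x$ generate $\End_K\cL$. By Formanek's theorem \cite{Fo} there is a multilinear polynomial whose values on $N\times N$ matrices are scalar and not all zero. Evaluate it on products of operators $\ad x$, and apply the remark above to $\fb'$. We find that $\cO$ contains elements with poles of every large order. Also $\cO\cap\F[[w]]=\F$, because $\fb'\cap\cL_{\geq0}=0$.

Comparing leading terms, $\cO$ is a finitely generated domain of dimension one, and $\fb'$ is a finitely generated $\cO$-module of rank $N$ which spans $\cL$ over $K$. If $f\in\cO$ has a pole of order $k>0$, then $\cO$ is free of rank $k$ over $\F[f]$. So the $w$-adic place $p$ is the only place at infinity, and $X=\operatorname{Spec}\cO\cup\{p\}$ is a projective curve, smooth at $p$. Define $\cE$ to be $\fb'$ on $X\setminus p$, with the stalk at $p$ consisting of the rational sections which lie in $\cL_{\geq0}$. This is a curve datum with lattice $\fb'$.

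Now suppose that $\eta\in\hL$ normalizes $\fb'$ and has a nonzero component $\delta\in w^2\F[[w]]\partial_w$. From $[\eta,fx]=(\delta f)x+f[\eta,x]$ we see that $\delta$ preserves $\cO$. It lowers the order of poles, and its kernel is $\F$. So an element $t\in\cO$ of least positive order can be scaled to have $\delta t=1$, and induction on the order gives $\cO=\F[t]$. Thus $X=\mathbb P^1$.

Let $\Delta(t)\neq0$ be the discriminant of the Killing form of the free $\F[t]$-module $\fb'$. Since $\ad\eta$ is a derivation, $\Delta$ divides $\delta\Delta$, so $\Delta$ is constant. At $p$ the discriminant vanishes to order $n$ if $\fg$ is simple, and to order $0$ in the group case. Hence $\deg\cE\geq-n/2$ and $\chi(\cE)\geq N-n/2>0$. This contradicts $\rH^0(X,\cE)=\fb'\cap\cL_{\geq0}=0$.

So the normalizer of $\fb'$ lies in $\cL$, and in particular $\fb=\fb'$. By ii), our construction recovers any datum from its lattice. It commutes with $\cG$, which gives the last statement.
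\end{proof}

\section{Classification of the involutive structures}
\subsection{The moduli space of a curve datum}\label{model}
We deform $\cE$ in the usual way, by cutting out a disc around $p$ and gluing it back.

First we make the elements of $\fb$ convergent. After applying an element of $\cG$ we may assume that $u^{-1}\in\cO$ for some power $u=w^k$, $k>0$. Then $w$ is an analytic coordinate at $p$. The identification $\hat\cE_p\simeq\cL_{\geq0}$ is a formal solution of finitely many analytic equations. By Artin's theorem \cite{Ar} there is a convergent solution which agrees with it modulo $w^2$. The two differ by an element of $\cG$, and we use the convergent one.

Let $\mathbf L$ be the Banach Lie algebra of two-sided series $\sum x_jz^j$, $x_jz^j\in\cL_j$, with $\sum|x_j|\varrho^j<\infty$. Let $\bar\fb$ be the closure of $\fb$, and let $W\subset\fn$ be a complement to $\fb+\cL_{\geq0}$ in $\cL$. Apply the Birkhoff--Grothendieck theorem to the direct image of $\cE$ under $u:X\to\mathbb P^1$. It gives an $\F[u^{-1}]$-basis $b_i$ of $\fb$ and integers $k_i$ such that the $u^{k_i}b_i$ form an $\F[[u]]$-basis of $\cL_{\geq0}$. For small $\varrho$ this change of basis is bounded and invertible on $\mathbf L$. Hence
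\begin{equation}\label{split}
\mathbf L=\bar\fb\oplus W\oplus\mathbf L_{\geq0},\qquad\bar\fb\cap\cL=\fb .
\end{equation}

The \emph{moduli space} $M(X,p,\cE)$ is a small neighborhood of $0$ in $W\simeq\rH^1(X,\cE)$. Its point $y$ stands for the sheaf $\cE_y$ reglued by $e^{\ad y}$ along $|z|=\varrho$. For $\cE=\ad E$ on a smooth curve this is the Kuranishi family of $E$.

On this space consider the Lie algebra of all elements
\begin{equation}\label{alg}
e^{-\ad y}(Y+b)=Y+e^{-y}\,Y(e^y)+e^{-\ad y}b,
\end{equation}
where $Y$ is a vector field and $b$ a $\bar\fb$-valued function. By (\ref{split}), for small $y$ it has exactly one element with each polar part. Let $\hB_v$ be the element with polar part $z^{-1}v$, and let $B_v$ be its vector part. On $\fr$ the polar part of $[\hB_a,\hB_b]$ lies in $z^{-1}V$, so (\ref{lax}) holds.

By i), the map $v\mapsto B_v$ is injective at $0$. The $\hB_v$ generate all elements (\ref{alg}) with poles of finite order, so the $B_v$ are bracket generating. Thus \emph{$M(X,p,\cE)$ carries an involutive $H$ distribution with a Lax connection}. By (\ref{split}) its lattice at $0$ is $\fb$.

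\begin{remark}\label{higgs}
A covector $\xi$ at $y$ is a functional on $\mathbf L/(e^{-\ad y}\bar\fb+\mathbf L_{\geq0})=\rH^1(X,\cE_y)$, that is, a Higgs field. Write it as $(\phi,\cdot)=\operatorname{res}\langle\phi,\cdot\rangle\,dz/z$. Then
$$\phi=z\Phi(\xi)+O(z^2),$$
so $\Phi$ \emph{is the value of the Higgs field at} $p$. For $Y+\zeta\in\cA$ we have $\xi(Y)=(\phi,\zeta)$. Along the flow of $\frac12\langle\Phi,\Phi\rangle$ the derivative of $\xi(Y)$ is $\xi([B_v,Y])$, with $v=\Phi(\xi)$. These two formulae give the Lax equation $\dot\phi=[\phi,\hB_v-B_v]$. So for every invariant polynomial $f$ on $\fg$, all the Taylor coefficients of $f(\phi)$ are first integrals.
\end{remark}

\subsection{Local equivalence}
\begin{proposition}\label{equiv}
An $H$ distribution with a Lax connection is equivalent, near $o$, to the moduli space of the curve datum of its lattice $\fb$.
\end{proposition}
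\begin{proof}
After a constant gauge transformation $\fb$ is convergent. We construct a formal equivalence and then prove that it converges.

Take coordinates $x^i$ centered at $o$, and elements $\nabla_i=\partial_i+\omega_i$ of $\cA$. Put $R=\F[[x]]$, and let $\hat\cA$ be the $x$-adic closure of $\cA$ in $\Der R\oplus\hL[[x]]$. Proceeding degree by degree in $x$, we find $\gamma=e^{\ad\eta}$, with $\eta\in\hL[[x]]$ and $\eta(0)=0$, such that
$$\gamma\Big(\sum x^i\nabla_i\Big)=\sum x^i\partial_i .$$
The closed subalgebra $\gamma\hat\cA$ contains the Euler field, so it contains the homogeneous components of its elements. In particular it contains $\partial_i$, the lowest component of $\gamma\nabla_i$. Its elements with zero vector part are therefore stable under differentiation, and their values at $0$ lie in $\fb$. Hence
$$\gamma\hat\cA\subset\Der R\oplus\fb[[x]].$$

Using $\hL=\fb\oplus W\oplus\hL_{\geq0}$ we factor, again degree by degree,
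$$\gamma=e^{\ad b}\,e^{\ad y}\,\Psi,\qquad\Psi=\cdots e^{\ad\psi_2}e^{\ad\psi_1}e^{\ad\psi_0}.$$
Here $b$, $y$ and $\psi_l$ are power series in $x$ without constant term, with values in $\fb$, $W$ and $\hL_l$. Then
\begin{equation}\label{incl}
\Psi\cA\subset e^{-\ad y}(\Der R\oplus\fb[[x]]).
\end{equation}
At $x=0$ this gives $\partial_iy\equiv\omega_i$ modulo $\fb+\hL_{\geq0}$. By (\ref{lat}), $x\mapsto y(x)$ is a formal diffeomorphism. An element on the right of (\ref{incl}) with zero polar part is zero, as one sees from its lowest term in $x$. Therefore:
\begin{itemize}
\item[$(*)$] for $Q\in\cA$, the element $\Psi Q$ is determined by its polar part by the same linear formulae, analytic in $y$, as on the moduli space.
\end{itemize}
Taking $Q=\hB_v$, we see that $y$ carries $B_v$ to the field $B_{hv}$ of the moduli space, where $h=e^{\psi_0}$. It remains to prove that $y$ and $\psi_0$ converge.

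Fix an odd $k$ larger than the orders of the poles of the $\omega_i$, and put
$$U=(x,y,\psi_0,\dots,\psi_{k-1}).$$
For $v\in V$ there is $Q_v\in\cA$ with zero vector part and leading term $z^{-k}v$. The polar parts of $\Psi Q_v$ and $\Psi\nabla_i$ are analytic functions of $U$. By $(*)$, so are all their other terms. For $j\geq0$ the term of degree $j$ of $\Psi Q_v$ is
$$[\psi_{k+j},z^{-k}hv]+\text{an analytic function of }x,\psi_0,\dots,\psi_{k+j-1}.$$
By (\ref{faith}) and induction, \emph{every} $\psi_l$ is an analytic function of $U$.

Now apply $(*)$ to $\nabla_i$. The vector part expresses $\partial_iy$ as an analytic function of $U$. The terms of degrees $0,1,\dots,k-1$ do the same, successively, for $\partial_i\psi_0,\dots,\partial_i\psi_{k-1}$. So $U$ is a formal solution of a system $\partial_iU=S_i(U)$ with analytic $S_i$. On the rays through the origin this is an analytic ordinary differential equation, depending analytically on the ray. Hence $U$ converges.
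\end{proof}

Propositions \ref{exist}, \ref{curve} and \ref{equiv}, with the construction of Section \ref{model}, give the following theorem.

\begin{theorem}\label{gen}
Let $r\geq2$. A germ of an analytic $H$ distribution is equivalent to the germ at $0$ of a moduli space $M(X,p,\cE)$ iff equation \eqref{lax} can be solved modulo $\cF^{m-3}$. Two such germs are equivalent iff their curve data are isomorphic.
\end{theorem}

For $m=3$ the condition is just \eqref{T}. With Lemma \ref{m} and Proposition \ref{invT} we arrive at our main result.

\begin{theorem}\label{main}
Let $G/H$ be an irreducible symmetric space of compact type and rank at least three. Over $\R$ or $\C$, the map
$$(X,p,\cE)\longmapsto M(X,p,\cE)$$
is a bijection from the isomorphism classes of curve data onto the equivalence classes of germs of analytic involutive $H$ distributions. Under it $\Phi$ becomes the value of the Higgs field at $p$.
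\end{theorem}

\begin{remark}
For example, let $\Phi$ be a trace free $l\times l$ matrix, $l\geq4$, whose $l^2-1$ free entries are pointwise independent, bracket generating holomorphic vector fields. If the functions $\operatorname{tr}\Phi^k$ Poisson commute, then $\Phi$ is locally the value of a Higgs field on a curve, and this curve is determined by $\Phi$.
\end{remark}

\section{The magic square dimensions; the `exceptional' 5, 8 and 14}\label{dims}
We return to Riemannian geometry, so $\F=\R$ and $D=TM$. Here analyticity need not be assumed.

\begin{lemma}
A smooth $H$ structure satisfying \eqref{T} is analytic in harmonic coordinates.
\end{lemma}
\begin{proof}
Near a point write the frame matrix as $e^P$, where $P\in\End V$ is orthogonal to $\fh$ and vanishes at that point. Condition \eqref{T} and harmonicity form an analytic first order system for $P$. It suffices to show that its symbol is injective for every real $\xi\neq0$. Indeed, applying the constant coefficient operator with the adjoint symbol then gives a determined elliptic system, whose smooth solutions are analytic \cite{Mo}.

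Let $P$ be in the kernel of the symbol, and let $P^s$ be its symmetric part. Then $2P^s\xi=(\operatorname{tr}P)\xi$, and
\begin{equation}\label{symb}
\xi(a)\langle Pb,b\rangle=\xi(b)\langle Pa,b\rangle\qquad\text{for $a,b$ in a flat.}
\end{equation}
By Kostant's convexity theorem \cite{Ko} the projection of $H\xi$ to a flat is the convex hull of a Weyl group orbit, so it has interior points. Hence on some flat $\xi$ is not a multiple of a root. This flat contains a regular vector $b$ with $\xi(b)=0$. Applying (\ref{symb}) to the vectors of $\ker\xi$ near $b$, we see that $P^s$ vanishes on $\ker\xi$ as a quadratic form. So $P^s=\xi\otimes\eta+\eta\otimes\xi$, and the first equation gives $\eta=0$.

Now (\ref{symb}) shows that the 2-form $P$ vanishes on the flats not contained in $\ker\xi$, hence on all flats. By Lemma \ref{span}, $P\in\fr^\perp=\fh$. So $P=0$.
\end{proof}

This lemma, Propositions \ref{skew} and \ref{invT}, and Theorem \ref{gen} give the classification.

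\begin{theorem}\label{riem}
Let $G/H$ have rank at least three, or be one of the spaces ${\bf E}_6/{\bf F}_4$, ${\bf E}_6/({\bf Spin}(10)\,\SO(2))$, $\SO(10)/{\bf U}(5)$ and ${\bf G}_2$. For a smooth $H$ structure the following are equivalent:
\begin{itemize}
\item[a)] it has an $H$-connection with totally skew symmetric torsion in $V\wedge\fh$;
\item[b)] near each point it is the moduli space of a real curve datum with $\dim\rH^1(X,\cE)=n$.
\end{itemize}
The datum at a point is unique up to isomorphism. In rank at least three both conditions are equivalent to involutivity.
\end{theorem}

The fourteen geometries of Ref. \cite{N} are distributed as follows.
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
$\dim M$&Torsionless model&$r$&$m$\\ \hline\hline
12, 18, 30, 54&the four hermitian spaces&3&3\\ \hline
28, 40, 64, 112&the four quaternionic spaces&4&3\\ \hline
26, 32&${\bf E}_6/{\bf F}_4$,\ \ ${\bf E}_6/({\bf Spin}(10)\,\SO(2))$&2&3\\ \hline
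8, 14, 8&$\SU(3)$,\ \ $\SU(6)/\Sp(3)$,\ \ ${\bf G}_2/\SO(4)$&2&4\\ \hline
5&$\SU(3)/\SO(3)$&2&5\\ \hline
\end{tabular}
\end{center}
Theorem \ref{riem} covers the first three rows. For ${\bf F}_4$ the space $\Lambda^3V$ has components of dimensions 273, 1053 and 1274 \cite{N}. The module $Z_3$ is irreducible, with highest weight $(2,1,1,0)$ in the usual coordinates, so it is the last component. Thus \emph{the restricted nearly integrable ${\bf F}_4$ structures with torsion of type $273\oplus1053$ are precisely, locally, the 26-dimensional moduli spaces of curve data}.

In the last two rows Theorem \ref{gen} asks for \eqref{T} and for a condition on the curvature $R$ of the connection $\Gamma$. The Garland--Lepowsky theorem gives $Z_3=0$ for $\SU(3)/\SO(3)$ and $\SU(3)$, and $\dim Z_3=84$ for $\SU(6)/\Sp(3)$. Nearly integrable structures in these three cases have connections with skew torsion \cite{N}. So \eqref{T} always holds in the first two, and in the third it excludes one torsion component. For $\hB_v=B_v+z^{-1}v+\Gamma_v$ the error in (\ref{lax}) is $R|_\fr$. Hence for $m=4$ a structure satisfying \eqref{T} comes from a curve iff
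$$R|_\fr\in\partial\Hom(V,\cD_1).$$
In dimension 5 the next error, which involves the first derivatives of $R$, must also lie in the image of $\partial$. By the uniqueness argument of Proposition \ref{exist}, these tests do not depend on the choices made.

\begin{remark}
Riemannian structures come only from curves of small genus. Let $\tilde g$ be the genus of the normalization of $X$, and let $\tilde\cE$ be the locally free sheaf which $\cE$ generates there. The Killing form embeds $\tilde\cE$ in its dual, so $\deg\tilde\cE\leq0$ and
$$-n=\chi(\cE)\leq\chi(\tilde\cE)\leq N(1-\tilde g).$$
Hence $\tilde g\leq2$ in the group case, and $\tilde g\leq1$ otherwise.
\end{remark}

\begin{remark}
We do not classify the structures whose skew torsion has a component in $Z_3$. They exist whenever $Z_3\neq0$. Indeed, decomposable 3-forms span $\Lambda^3V$, so a suitable left invariant orthonormal frame on $\SU(2)\times\R^{n-3}$ gives an example. Nor do we describe the structures in the last two rows of the table which fail the curvature test.
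\end{remark}

\section{Examples of genus two}
We finish with real curve data of the largest possible genus, for every $G/H$ of rank at least two. In the group case the resulting metrics belong to those introduced, as targets of sigma models, by Costello and Yamazaki \cite{CY} and by Derryberry \cite{De}.

Choose $\gamma\in G$ such that $\operatorname{Ad}\gamma$ fixes no nonzero vector of $\fh$. This is possible. The centralizers $G_x$ of the nonzero $x\in\fh$ fall into finitely many $H$-conjugacy classes, and each class sweeps out a set of dimension at most
$$\dim H-\dim H_x+\dim G_x=\dim G-\dim[x,V]<\dim G .$$

Let $\Sigma$ be a closed annulus and $I$ a boundary arc with ends $p\neq q$. The double of $\Sigma$ is a real elliptic curve $X_0$. Take the flat bundle on $\Sigma$ with fiber $\fg\otimes\C$ and monodromy $\operatorname{Ad}\gamma$, trivialized over $I$. Glue it to its copy on the mirror image of $\Sigma$, by $\sigma$ over $I$ and by the identity over the rest of the boundary. We get a unitary flat bundle of Lie algebras on $X_0\setminus\{p,q\}$, with a real structure given by conjugation with respect to $\fg$. Its monodromy around $p$ and $q$ is $\sigma$. So it becomes nonsingular on a double cover branched at these points, which is a curve of genus two.

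Let $\cE$ be the sheaf of bounded holomorphic sections. Its real completion at $p$ is $\cL_{\geq0}$, where $z^2$ is a real coordinate on $X_0$ which is negative on $I$. The discriminant of the Killing form vanishes to order $n$ at each of $p$ and $q$, so $\chi(\cE)=-n$. The squared norm of a global section is bounded and subharmonic, so the section is parallel. It is then fixed by $\sigma$ and $\gamma$, and vanishes.

If a real section $s$ over $X_0\setminus p$ has the expansion $z^{-1}v+\dots$, then
$$\langle s,s\rangle=|v|^2z^{-2}+\dots$$
is an elliptic function with at most one simple pole. So $v=0$, and $s=0$. Thus $\fb=\Gamma(X_0\setminus p,\cE)$ is a lattice, and $\fb+\cL_{\geq0}$ has codimension $n$. Its curve is $X_0$ for simple $\fg$, and the curve of genus two in the group case.

\begin{theorem}
The moduli space of this datum is an $n$-dimensional $H$ structure with a connection with totally skew symmetric torsion. Its germ at $0$ has no nonzero infinitesimal symmetry. In particular such structures exist in all fourteen geometries of Ref. \cite{N}.
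\end{theorem}
\begin{proof}
The first statement follows from Section \ref{model} and Proposition \ref{skew}.

We claim that $\fb$ is its own normalizer in $\hL$. If $\eta$ normalizes $\fb$, then $\eta\in\cL$ by Proposition \ref{curve}. It defines a derivation of the semisimple Lie algebra of rational sections of $\cE$, so it is a rational section. The complexified completed stalks of $\cE$ have the form $\fg[[t]]$ or $\cL_{\geq0}$, and each is its own normalizer in the corresponding loop algebra. So $\eta$ has no pole outside $p$, which proves the claim.

Let $Y$ be an infinitesimal symmetry, so that $[Y,B_v]=B_{\xi_0v}$ for an $\fh$-valued function $\xi_0$. For $\xi\in\xi_0+\cF^1$ put
$$A_v=[Y+\xi,\hB_v]-\hB_{\xi_0v}\in\cF^0 .$$
Applying $\ad(Y+\xi)$ to (\ref{lax}), and using the $\fh$-invariance of $\fr$, we see that the leading term of $A$ is killed by $\partial$. By Lemma \ref{exact} we can choose $\xi$, term by term, so that $A=0$. Then $Y+\xi$ normalizes $\cA$.

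Take an element $Y+\zeta$ of $\cA$. The value $\xi(0)-\zeta(0)$ normalizes $\fb$, so it lies in $\fb$. By (\ref{lat}) this gives $Y(0)=0$. Then $\zeta(0)\in\fb$, and so $\xi(0)=0$. Thus $Y$ is a Killing field with vanishing 1-jet at $0$, and $Y=0$.
\end{proof}

\end{document}
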